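# A short proof of Bachmayr's theorem on parameterized differential Galois groups over $k((t))(x)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bachmayr realized a large class of linear differential algebraic groups as parameterized differential Galois groups over $k((t))(x)$. We give an elementary proof of her theorem in full generality. The fundamental matrix is defined by one partial-fraction recursion, and its Galois group is computed from explicit monodromy automorphisms by linear algebra. No theorem of patching or of differential Galois theory is assumed. The proof also shows that the differential equation can be taken to be Fuchsian.

## 1. Introduction

Let $k$ be any field of characteristic zero. Put
$$K=k((t)),\qquad F=K(x),\qquad \partial=\partial/\partial x,\qquad \delta=\partial/\partial t .$$
For a $\delta$-field $K'$, let $K'\{\mathrm{GL}_n\}$ be the $K'$-algebra generated by $1/\det X$ and the entries of $X,\delta X,\delta^2X,\dots$, where $X$ is a matrix of differential indeterminates. A *linear differential algebraic group* over $K'$, or *closed subgroup* of $\mathrm{GL}_n$, is a subgroup functor of $\mathrm{GL}_n$ on $\delta$-$K'$-algebras defined by the vanishing of elements of this ring. The *closure* of an abstract subgroup of $\mathrm{GL}_n(\bar K)$ is the closed subgroup defined by all elements of $\bar K\{\mathrm{GL}_n\}$ that vanish on it.

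A *parameterized Picard–Vessiot (PPV) ring* for $A\in M_n(F)$ is an $F$-algebra $R$, with commuting extensions of $\partial$ and $\delta$, such that:

- $R$ is generated by the entries of $Y^{\pm1}$ and their iterated $\delta$-derivatives, for some $Y\in\mathrm{GL}_n(R)$ with $\partial Y=AY$;
- the ring of $\partial$-constants of $R$ is $K$;
- $R$ has no $\partial$-stable ideals other than $0$ and $R$.

Its *PPV group* $H\le \mathrm{GL}_n$ is given on $\delta$-$K$-algebras $B$, with $\partial B=0$, by
$$H(B)=\{Y^{-1}\tau(Y):\ \tau\in\operatorname{Aut}^{\partial,\delta}(R\otimes_KB\,/\,F\otimes_KB)\}.$$

**Theorem 1.** *Let $G\le\mathrm{GL}_n$ be a linear differential algebraic group over $K$. Suppose that $G_{\bar K}$ is the smallest closed subgroup containing closed subgroups $G_1,\dots,G_r$ defined over $\bar K$, each of which is*

*(a) finite; or*

*(b) the closure of $\langle g\rangle$ for some $g\in\mathrm{GL}_n(\bar K)$, and $\bar K$-isomorphic to a closed subgroup of $\mathbb G_a$; or*

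*(c) $\bar K$-isomorphic to $\mathbb G_m^\delta=\{a\in\mathbb G_m:\delta a=0\}$.*

*Then $G$ is the PPV group of a PPV ring over $F$. Moreover, the matrix $A\in M_n(F)$ can be chosen with only simple poles and with $A=O(x^{-2})$ at infinity.*

### Previous results

The theory is due to Cassidy and Singer [CS]. Over $\mathcal U(x)$, with $\mathcal U$ a universal differential field, the inverse problem was solved by Mitschi and Singer [MS] and Dreyfus [Dre]. Over $k((t))(x)$, Maier [Mai] realized the split connected semisimple groups, and Bachmayr, Harbater and Hartmann [BHH] solved the problem without parameters.

Theorem 1, apart from its last sentence, is the main theorem of Bachmayr [Bac, Theorem 5.2]. I know of no proof other than hers. The theorem contains Harbater's realization of all finite groups over $k((t))(x)$ [Har], for which Haran and Völklein gave an elementary proof [HV].

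### What is new

The contributions are the proof and the last sentence of Theorem 1. The statement in [Bac] gives no control of the singularities, and its local equation for type (c) is irregular. The two proofs compare as follows.

| Step | Input in [Bac] | Here |
|---|---|---|
| Global solution | Simultaneous factorization over a diagram of fields [HH], via [Mai] | The recursion (3), inside one field |
| Rationality | The intersection theorem of [HH] | Division with remainder |
| Descent to $K$ | The equivariant patching theorem of [BHH] | The solution of (3) is unique, hence invariant |
| Local solutions in $\mathrm{GL}_n$ | Differential Tannakian categories [GGO] | The formula $u^M$ |
| Local groups | Three separate results from [BHH] and [Mai] | One residue |
| Global group | The parameterized Galois correspondence [GGO] | Linear algebra |

Several ideas are borrowed. The plan of gluing one local solution for each generator, the coordinate $z$ below, and the use of free Galois orbits come from [Mai, BHH, Bac]. The recursion is a normalized form of the classical successive approximation in the factorization lemmas of Birkhoff and Cartan; compare [HV]. Lemma 3 is a Weierstrass division argument. Sections 5 and 6 imitate Schlesinger's density theorem, using Artin's argument from ordinary Galois theory.

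Besides elementary algebra, the proof uses two standard facts.

- **Newton–Puiseux.** Every finite extension of $K$ lies in a field $l((s))$, where $s^e=t$ and $l/k$ is finite Galois and contains the $e$-th roots of unity (see [BHH, Lemma 3.4]).
- **Wronskians.** Elements of a differential field that are linearly independent over its constants have nonzero Wronskian [PS, Lemma 1.12].

## 2. Generators

Call a pair of matrices $(g,M)$ *admissible* if it has one of the following forms.

**(U)** $M$ is nilpotent and $g=\exp M$.

**(D)** $g=C\operatorname{diag}(\xi^{n_i})C^{-1}$ and $M=\lambda\, C\operatorname{diag}(n_i)C^{-1}$ with $n_i\in\mathbb Z$. Here either $\xi$ is a primitive $d$-th root of unity and $\lambda=1/d$, or $\xi=2$ and $\lambda^2=2$.

**Lemma 2.** *There are admissible pairs $(g_1,M_1),\dots,(g_m,M_m)$ over $\bar K$, with $m\ge1$, such that $G_{\bar K}$ is the closure of $\langle g_1,\dots,g_m\rangle$.*

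*Proof.* It suffices to treat each $G_i$. Let $T$ be a variable with $\delta T=0$.

(a) Take all elements of $G_i(\bar K)$. They have finite order, so they have the form (D).

(b) Let $h\in\bar K$ correspond to $g$. The equations of the subgroup of $\mathbb G_a$ vanish on $h\mathbb Z$, hence at $hT$. The point $hT$ corresponds to a matrix $\rho(T)\in G_i(\bar K[T])$ with $\rho(j)=g^j$ for $j\in\mathbb Z$. A sufficiently high finite difference of $\rho$ vanishes, so a power of $g-1$ is zero. Thus $g$ has the form (U).

(c) The point $T$ of $\mathbb G_m^\delta$ corresponds to a matrix $\rho(T)=\sum_\nu P_\nu T^\nu\in G_i(\bar K[T^{\pm1}])$, and every point of $G_i$ is a specialization of $\rho(T)$. Put $g=\rho(2)$. Then $g^j=\sum_\nu 2^{\nu j}P_\nu$, so $\prod_\nu(g-2^\nu)=0$ and $g$ has the form (D). If $P$ vanishes on $\langle g\rangle$, the Laurent polynomial $P(\rho(T))$ vanishes at every $2^j$ and so is zero. Hence $G_i$ is the closure of $\langle g\rangle$. ∎

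From now on we use only the conclusion of Lemma 2. By Newton–Puiseux, choose $L=l((s))$ over which all these pairs, with their $C,\xi,\lambda$, are defined. Put $\Gamma=\operatorname{Gal}(L/K)$. Each $\gamma\in\Gamma$ preserves $l$ and multiplies $s$ by a root of unity.

The action of $\Gamma$ on $sl=\{sq:q\in l\}$ is $k$-linear and faithful. As $k$ is infinite, infinitely many elements of $sl$ lie outside the fixed subspaces of all $\gamma\ne1$. So we can choose $c_1,\dots,c_m\in sl$ in distinct free orbits. Let $S$ be the union of these orbits, and for $c=\gamma c_i$ put
$$(g_c,M_c)=(\gamma g_i,\gamma M_i).$$
These pairs are admissible. Since $G$ is defined over $K$, the group $\Pi=\langle g_c:c\in S\rangle$ lies in $G(L)$. It contains every $g_i$, so for $P\in K\{\mathrm{GL}_n\}$,
$$P\text{ vanishes on }\Pi\iff P\text{ vanishes on }G(B)\text{ for every $\delta$-$K$-algebra }B.\tag{1}$$

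## 3. A field of series

Let $\Omega$ be the set of Laurent series
$$f=\sum_{j\ge j_0} f_j(z)s^j\in l(z)((s))$$
whose coefficients have, altogether, only finitely many poles. It is a field, because inverting $f$ creates new poles only at zeros of its leading coefficient. Embed $L(x)$ in $\Omega$ by $x=sz$.

The derivations and the action of $\Gamma$ on $L(x)$ extend $s$-adically continuously to $\Omega$, by
$$\partial=s^{-1}\partial_z,\qquad \delta=(et)^{-1}(s\partial_s-z\partial_z),\qquad \gamma(z)=\frac{s}{\gamma(s)}\,z .$$
The derivations commute with each other and with $\Gamma$, since they do so on the dense subfield $L(x)$. The field of $\partial$-constants of $\Omega$ is $L$.

Let $p$ be a closed point of the projective $z$-line over $l$. Call $f\in\Omega$ *regular at $p$* if all its coefficients are. Such elements form a ring stable under $\partial$ and $\delta$. Its fraction field $F_p\subseteq\Omega$ contains $L(x)$. Looking at each coefficient shows:
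$$\begin{gathered}\text{if $f$ is regular at all finite points and $z^{-d}f$ is regular at $\infty$,}\\ \text{then $f\in L[z]=L[x]$ and $\deg f\le d$.}\end{gathered}\tag{2}$$

**Lemma 3.** $\bigcap_pF_p=L(x)$.

*Proof.* Let $f$ lie in every $F_p$. Fix a finite point $p$, with local ring $\mathfrak o\subset l(z)$. Write $f=a/b$, with $a,b$ regular at $p$ and $b=b_0+b_1s+\cdots$, $b_0\ne0$. For some $d\ge0$, every element of $\mathfrak o$ is a multiple of $b_0$ plus a polynomial of degree less than $d$. Dividing one power of $s$ at a time gives
$$z^d=bh+v,\qquad h\in\mathfrak o[[s]],\quad v\in L[z],\quad \deg v<d .$$
Thus $w_p=z^d-v$ is a nonzero polynomial, and $w_pf=ah$ is regular at $p$. The same argument in the coordinate $1/z$ gives a nonzero $w_\infty\in L[z]$ such that $z^{-d'}w_\infty f$ is regular at $\infty$ for some $d'$.

Let $w$ be the product of $w_\infty$ and of the $w_p$ for the finitely many finite points at which $f$ is not regular. Then $wf\in L[x]$ by (2). ∎

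We label the point $z=q$, for $q\in l$, by $c=sq$, so that $x-c=s(z-q)$. Let $[f]_c$ be the series obtained by replacing each coefficient of $f$ by its principal part at this point. Each principal part is a polynomial in $1/(z-q)$ without constant term. Since $\gamma(x-c)=x-\gamma c$, we have $\gamma[f]_c=[\gamma f]_{\gamma c}$. We apply all this notation to matrices entrywise.

## 4. The differential equation

Put $\varepsilon=t^N$ with $N\ge2$. For $c\in S$ define
$$u_c=1-\frac{\varepsilon}{x-c},\qquad Y_c=u_c^{M_c}=\exp(M_c\log u_c).$$
We take $N$ so large that every $M_c\log u_c$ involves only positive powers of $s$. Then $Y_c\in\mathrm{GL}_n(\Omega)$, $Y_c\equiv1 \pmod s$, and $\gamma Y_c=Y_{\gamma c}$.

Define $Y\in M_n(l(z)[[s]])$ by
$$\boxed{\;Y=1+\sum_{c\in S}\big[\,Y\,(1-Y_c^{-1})\,\big]_c\;}\tag{3}$$
Since $1-Y_c^{-1}\equiv0\pmod s$, this expresses each coefficient of $Y$ in terms of the earlier ones. So there is exactly one solution, and $Y\equiv1\pmod s$. It has three properties.

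1. *$Y$ is regular at every point outside $S$, including $\infty$.* This is visible in (3). In particular $Y\in\mathrm{GL}_n(\Omega)$.
2. *$Z_c:=YY_c^{-1}$ is regular at $c$, for $c\in S$.* Indeed, taking principal parts at $c$ in (3) gives $[Y]_c=[Y]_c-[Z_c]_c$.
3. *$Y$ is fixed by $\Gamma$.* Indeed, $\gamma Y$ also solves (3).

The inverses $Y^{-1}$ and $Z_c^{-1}$ are regular wherever $Y$ and $Z_c$ are, because these matrices are $\equiv1\pmod s$.

Put $A=(\partial Y)Y^{-1}$. By property 1, $A$ is regular outside $S$, and $z^2A$ is regular at $\infty$. For $c\in S$, the factorization $Y=Z_cY_c$ gives
$$A=(\partial Z_c)Z_c^{-1}+\theta_c\,Z_cM_cZ_c^{-1},\qquad \theta_c=\frac{\partial u_c}{u_c}=\frac1{x-c-\varepsilon}-\frac1{x-c}.$$
Let $w=\prod_{c\in S}(x-c)(x-c-\varepsilon)$, a polynomial with distinct roots. Then $wA$ is regular at every finite point. By (2), its entries are polynomials in $L[x]$ of degree at most $\deg w-2$. By property 3, $A$ is fixed by $\Gamma$. Hence $A\in M_n(F)$, its poles are simple, and $A=O(x^{-2})$ at infinity.

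## 5. Monodromy

Let $E\subseteq\Omega$ be the field generated over $L(x)$ by the entries of $Y,\delta Y,\delta^2Y,\dots$.

**Lemma 4.** *For each $c\in S$ there is an automorphism $\sigma_c$ of $E$ over $L(x)$, commuting with $\delta$, such that $\sigma_c(Y)=Yg_c$ and every element fixed by $\sigma_c$ lies in $F_c$.*

*Proof.* Write $c=sq$. Taylor expansion maps the ring of series regular at $c$ injectively into
$$l[[z-q,s]][1/s]\subseteq L[[z-q]]=L[[x-c]].$$
So $F_c$ embeds in $L((x-c))$, compatibly with $L(x)$ and $\partial$. In that field, derivatives have residue $0$, logarithmic derivatives have integer residue, and $\theta_c$ has residue $-1$.

According to the form of $(g_c,M_c)$, define $y\in\Omega$ as follows:
$$\begin{aligned}
&\text{(U)}\quad y=\log u_c, &&\partial y=\theta_c, &&Y_c=\exp(yM_c);\\
&\text{(D)}\quad y=\exp(\lambda\log u_c), &&\partial y=\lambda\theta_c\,y, &&Y_c=C\operatorname{diag}(y^{n_i})C^{-1}.
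\end{aligned}$$
In both cases the entries of $Y_c$ lie in $L(y)$.

Suppose that $y$ is algebraic over $F_c$, with minimal equation $y^\nu+a_1y^{\nu-1}+\dots+a_\nu=0$. Differentiate this equation and use minimality.

- In case (U) we get $\partial a_1=-\nu\theta_c$, which the residue forbids.
- In case (D) we get $\partial a_\nu=\nu\lambda\theta_c\,a_\nu$ with $a_\nu\ne0$, so the residue gives $\nu\lambda\in\mathbb Z$.

Thus $y$ is transcendental over $F_c$, except in case (D) with $\lambda=1/d$. There $y^d=u_c$, and $y$ has degree exactly $d$.

Therefore $y\mapsto y+1$ in case (U), and $y\mapsto\xi y$ in case (D), defines an automorphism $\sigma$ of $F_c(y)$ over $F_c$. Its fixed field is $F_c$. Indeed, in the algebraic case $\sigma$ generates the Galois group. In the transcendental case $\sigma$ has infinite order, while $F_c(y)$ is finite over every intermediate field other than $F_c$.

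In case (U) we have $\delta y\in L(x)$, and in case (D) we have $\delta y/y\in L(x)$. So $F_c(y)$ is $\delta$-stable and $\sigma$ commutes with $\delta$. The formulas for $Y_c$ give $\sigma(Y_c)=Y_cg_c$. Since $Y=Z_cY_c$ with $Z_c\in\mathrm{GL}_n(F_c)$, we get $E\subseteq F_c(y)$ and $\sigma(Y)=Yg_c$. Hence $\sigma(E)=E$, and we take $\sigma_c=\sigma|_E$. ∎

Let $\Sigma$ be the group generated by the $\sigma_c$. The map $\sigma\mapsto Y^{-1}\sigma(Y)$ is a homomorphism from $\Sigma$ onto $\Pi$. For $p\notin S$ we have $E\subseteq F_p$ by property 1. Lemmas 3 and 4 therefore give
$$E^\Sigma=L(x).\tag{4}$$

## 6. The Galois group

Let $R\subseteq E$ be the $F$-algebra generated by the entries of $Y^{\pm1}$ and their iterated $\delta$-derivatives. It is stable under $\partial$, since $\partial Y=AY$. It lies in $\Omega^\Gamma$, so its $\partial$-constants, and those of its fraction field, are $L^\Gamma=K$.

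Ordinary Galois theory gives $\Omega=\Omega^\Gamma\otimes_KL$. Hence elements of $R$ that are linearly independent over $K$ remain so over $L$, and elements independent over $F$ remain so over $L(x)$.

Define $H$ as in Section 1, and let $B$ be any $\delta$-$K$-algebra.

**The inclusion $G(B)\subseteq H(B)$.** Let $Q\in F\{\mathrm{GL}_n\}$ satisfy $Q(Y)=0$. Expand
$$Q(YX)=\sum_i a_iP_i(X),$$
with $P_i\in K\{\mathrm{GL}_n\}$ and with $a_i\in R$ linearly independent over $K$. Applying the elements of $\Sigma$ to $Q(Y)=0$ gives $\sum a_iP_i(g)=0$ for all $g\in\Pi$. So each $P_i$ vanishes on $\Pi$, and by (1) on $G(B)$.

Thus, for $g\in G(B)$, the matrix $Yg$ satisfies every relation $Q$ that $Y$ satisfies. So $Y\mapsto Yg$ defines a $\delta$-endomorphism of $R\otimes_KB$ over $F\otimes_KB$. It commutes with $\partial$ because $\partial(Yg)=AYg$, and $g^{-1}$ provides its inverse. Hence $g\in H(B)$.

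**The inclusion $H(B)\subseteq G(B)$.** Put
$$W=(Y\otimes1)^{-1}(1\otimes Y)\in\mathrm{GL}_n(R\otimes_FR),$$
and let $P\in K\{\mathrm{GL}_n\}$ be one of the equations of $G$. We claim that $P(W)=0$.

Write $P(W)=\sum_i a_i\otimes b_i$, with the $b_i$ linearly independent over $F$. For $\sigma\in\Sigma$, the $\delta$-homomorphism $a\otimes b\mapsto a\,\sigma(b)$ sends $W$ into $\Pi$, so it kills $P(W)$. Thus $(a_i)$ lies in the $\Sigma$-stable $E$-vector space
$$V=\Big\{(v_i):\ v_i\in E,\ \ \sum_iv_i\,\sigma(b_i)=0\text{ for all }\sigma\in\Sigma\Big\}.$$
If $V\ne0$, choose a nonzero $v\in V$ with as few nonzero entries as possible, one of them equal to $1$. Each $\sigma v-v$ lies in $V$ and has fewer nonzero entries, so it vanishes. By (4), the $v_i$ lie in $L(x)$. Then $\sum v_ib_i=0$ contradicts the independence of the $b_i$. So $V=0$, which proves the claim.

Now let $\tau\in\operatorname{Aut}^{\partial,\delta}(R\otimes_KB/F\otimes_KB)$. Applying $a\otimes b\mapsto a\,\tau(b)$ to $P(W)=0$ gives $P(Y^{-1}\tau(Y))=0$. Hence $H(B)\subseteq G(B)$.

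**Simplicity of $R$.** This is a standard consequence of the absence of new constants; we include the argument. Let $U$ be the ring of $\partial$-constants of $R\otimes_FR$. Since $\partial W=0$, the ring $R\otimes_FR$ is generated by $U$ together with either tensor factor.

Let $I$ be a $\partial$-stable ideal of $R$. If $a_i\in R$ are linearly independent over $K$ and $v_i\in U$, then
$$\sum_i(a_i\otimes1)v_i\in R\otimes_FI\quad\Longrightarrow\quad v_i\in R\otimes_FI\ \text{ for all }i.\tag{5}$$
Indeed, differentiate repeatedly and apply Cramer's rule. This shows that the nonzero Wronskian of the $a_i$ kills each $v_i$ in $R\otimes_F(R/I)$, which is a free module over the domain $R$.

Taking $I=0$ in (5) and exchanging the factors shows that $v\otimes b\mapsto v(1\otimes b)$ is an isomorphism $U\otimes_KR\to R\otimes_FR$. For any $I$, it identifies $U\otimes_KI$ with $R\otimes_FI$. If $0\ne b\in I$, expand $1\otimes b$ as a sum of the kind in (5). We obtain a nonzero $v\in U$ with $v\otimes1\in U\otimes_KI$, which forces $1\in I$.

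So $R$ is a PPV ring for $A$, and its PPV group is $G$. This proves Theorem 1. ∎

## 7. The two applications

We also recover Theorem 5.3 and Corollary 5.4 of [Bac], now with Fuchsian equations.

**Corollary 5.** *The conclusion of Theorem 1 holds for a group $G\le\mathrm{GL}_n$ over $K$ in each of the following cases.*

*(i) $G_{\bar K}$ is the closure of a group generated by finitely many unipotent elements of $\mathrm{GL}_n(\bar K)$.*

*(ii) $G$ is a connected semisimple linear algebraic group, split or not.*

*Proof.* In case (i) the conclusion of Lemma 2 holds, with all pairs of the form (U). Nothing else about $G$ was used.

We reduce (ii) to (i), using the generators of [Mai, Proposition 3.1]. Let $e_+(a)$ and $e_-(a)$ be the upper and lower unitriangular matrices in $\mathrm{SL}_2$ with off-diagonal entry $a$. Let $\Lambda$ be generated by $e_+(a)$ and $e_-(-1/a)$ for $a\in\{1,t\}$. With $\omega(a)=e_+(a)e_-(-1/a)e_+(a)$, the group $\Lambda$ contains $\omega(t)\omega(1)^{-1}=\operatorname{diag}(t,t^{-1})$. By conjugation it contains $e_\pm(\mathbb Z[t^2])$.

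By the Wronskian criterion, the vectors $(f,\delta f,\dots,\delta^jf)$ for $f=1,t^2,\dots,t^{2j}$ form a basis of $\bar K^{j+1}$. Their integer span is therefore Zariski dense, so no nonzero differential polynomial vanishes on $\mathbb Z[t^2]$.

Now take the images of the four generators of $\Lambda$ under the root homomorphisms $\mathrm{SL}_2\to G_{\bar K}$. These are finitely many unipotent elements. The closure of the group they generate contains every root subgroup, and hence equals $G_{\bar K}$. ∎

## References

[Bac] A. Bachmayr, *New classes of parameterized differential Galois groups*, arXiv:1603.06797 (2016).

[BHH] A. Bachmayr, D. Harbater, J. Hartmann, *Differential Galois groups over Laurent series fields*, Proc. London Math. Soc. 112 (2016), 455–476; arXiv:1501.06884.

[CS] P. Cassidy, M. F. Singer, *Galois theory of parameterized differential equations and linear differential algebraic groups*, arXiv:math/0502396.

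[Dre] T. Dreyfus, *A density theorem in parameterized differential Galois theory*, arXiv:1203.2904.

[GGO] H. Gillet, S. Gorchinskiy, A. Ovchinnikov, *Parameterized Picard–Vessiot extensions and Atiyah extensions*, Adv. Math. 238 (2013).

[Har] D. Harbater, *Galois coverings of the arithmetic line*, in Lecture Notes in Math. 1240, Springer, 1987.

[HH] D. Harbater, J. Hartmann, *Patching over fields*, Israel J. Math. 176 (2010).

[HV] D. Haran, H. Völklein, *Galois groups over complete valued fields*, Israel J. Math. 93 (1996).

[Mai] A. Maier, *Parameterized differential equations over $k((t))(x)$*, arXiv:1310.8141.

[MS] C. Mitschi, M. F. Singer, *Monodromy groups of parameterized linear differential equations with regular singularities*, Bull. London Math. Soc. 44 (2012), 913–930.

[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Grundlehren Math. Wiss. 328, Springer, 2003.
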